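\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\boldsymbol{S}_{f,p}}
\newcommand{\bZ}{\boldsymbol{Z}_{f,p}}
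\newcommand{\bu}{\boldsymbol{u}_{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal concentration estimates for random zeros]{Toeplitz operators with rough symbols and optimal concentration estimates for random zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drewitz, Liu and Marinescu proved a concentration estimate for the zeros of the Gaussian holomorphic sections attached to a Berezin--Toeplitz operator on an $n$-dimensional manifold. We extend it to all symbols that are compactly supported distributions. Their threshold $r^{1/(2n+2)}$, where $r$ is the size of the gaps in the support, is replaced by the mean square distance to the support, which is $O(r^2)$. The speed is $p^{n+1}$ for integrable symbols. In the Sobolev space $W^{-\alpha,2}$, $0<\alpha\le n$, it is $p^{n+1-\alpha}$ in general and $p^{n+2-\lceil\alpha\rceil}$ for positive symbols. If the Bergman kernel has Gaussian decay, the threshold has the right order for every symbol and these exponents are optimal. For integrable symbols we also find the sharp exponential rate of linear statistics, to first order in the deviation.
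\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a positive line bundle over a complex manifold $X$ of dimension $n$. Berezin--Toeplitz quantization turns a compactly supported observable $f$ into operators $T_{f,p}$ on the holomorphic sections of $L^p$. The image of a standard Gaussian section under $T_{f,p}$ is a square-integrable random section $\bS$. Its zeros were studied by Ancona--Le Floch \cite{ALF} and by Drewitz--Liu--Marinescu \cite{DLM0}, who extended the equidistribution theorem of Shiffman--Zelditch \cite{SZ} to smooth symbols with low vanishing orders.

The main theorem of \cite{DLM} is a concentration estimate for these zeros. Let $U\Subset U'$ be open sets. Let $f$ be real, bounded, and of class $\cC^{m+1}$ outside a closed null subset of $U'$, where $m\ge 6n+6$ depends on the curvature. Let $r(f,U')$ be the supremum of the radii of the balls in $U'\setminus\supp f$. If this number is small, then \cite[Theorem 1.8]{DLM} gives, for $p\gg0$,
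\begin{equation}\label{eq:DLM}
\P\Big(\Big\|\frac1p[\Div(\bS)]-c_1(L,h_L)\Big\|_{U,-2}>\delta\Big)\le e^{-cp^{n+1}}
\quad\text{if }\ \delta>C\,r(f,U')^{1/(2n+2)} .
\end{equation}
The speed $p^{n+1}$ is the one found for constant symbols by Sodin--Tsirelson \cite{ST} and Shiffman--Zelditch--Zrebiec \cite{SZZ}. This paper deals with three questions raised by \eqref{eq:DLM}.
\begin{itemize}
\item[(i).] What is the true threshold for $\delta$?
\item[(ii).] How much regularity of $f$ does the speed $p^{n+1}$ require, and what is the speed below that regularity?
\item[(iii).] What is the constant $c$?
\end{itemize}

\subsection{Geometric setting and random sections with distributional symbols}

Let $(X,\Theta)$ be a connected Hermitian manifold of dimension $n$, with volume form $\mathrm{dV}=\Theta^n/n!$. Let $(L,h_L)$ and $(E,h_E)$ be holomorphic line bundles with smooth Hermitian metrics. Denote by $R^L$, $R^E$, $R^{\det}$ the curvatures of $L$, $E$, $K_X^*$. The following hypothesis of \cite{DLM} is in force throughout.

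\begin{Condition}\label{cond:main}
The metric $\Theta$ is complete, and for some $\eps_0,C_0>0$,
\[
\sqrt{-1}R^L\ge\eps_0\Theta,\qquad \sqrt{-1}(R^{\det}+R^E)>-C_0\Theta,\qquad |\partial\Theta|<C_0 .
\]
\end{Condition}

We write $\omega=c_1(L,h_L)$, $\mathrm{dV}^L=\omega^n/n!=b_0\dV$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$. Let $h_p$ be the metric of $L^p\otimes E$, let $H_p$ be the Hilbert space of its square-integrable holomorphic sections, and let $P_p$ be the Bergman projection onto $H_p$.

A \emph{symbol} is a nonzero complex distribution $f$ on $X$ with compact support. Functions are regarded as distributions by means of $\mathrm{dV}$. The Toeplitz operator $T_{f,p}$ on $H_p$ is defined by
\[
\langle T_{f,p}s,t\rangle=\langle f,h_p(s,t)\rangle,\qquad s,t\in H_p .
\]
We will see that it is of trace class, and nonzero for $p\gg0$. Given an orthonormal basis $(S_j^p)$ of $H_p$ and independent standard complex Gaussian variables $\eta_j$, set
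\[
\bS=\sum_j\eta_j\,T_{f,p}S^p_j,\qquad \bu=\frac1p\log|\bS|^2_{h_p},\qquad \bZ=\frac1p[\Div(\bS)]-\omega .
\]
The law of $\bS$ does not depend on the basis. For real bounded $f$ it is the law considered in \cite{DLM}. By the Poincar\'e--Lelong formula,
\begin{equation}\label{eq:PL}
\bZ=dd^c\bu+\tfrac1p\,c_1(E,h_E).
\end{equation}
For a $(1,1)$-current $Z$, the norm $\|Z\|_{U,-2}$ is the supremum of $|\langle Z,\varphi\rangle|$ over the test forms on $U$ with $|\varphi|_{\cC^2}\le1$.

\subsection{A concentration estimate for arbitrary symbols}

We denote by $W^{\alpha,q}$ the Sobolev (Bessel potential) spaces, and put $q'=q/(q-1)$.

\begin{Definition}\label{def:loss}
We say that a symbol $f$ \emph{admits the loss} $\kappa$ in each of the following cases:
\begin{itemize}
\item[(a)] $f\in\cL^1$ and $\kappa=0$;
\item[(b)] $f\in W^{-\alpha,q}$ with $\alpha>0$, $1<q<\infty$, and $\kappa=\min\{n,\alpha q'/2\}$;
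\item[(c)] $f$ is a positive measure in $W^{-\alpha,2}$ with $\alpha>0$, and $\kappa=\min\{n,\lceil\alpha\rceil-1\}$.
\end{itemize}
For an open set $U\Subset X$ we put
\[
D(f,U)=\int_U\dist(x,\supp f)^2\dV(x).
\]
\end{Definition}

Every symbol admits the loss $n$, by (b). Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $U\Subset U'\Subset X$ be open sets. There is a constant $C$, depending only on $U$, $U'$ and the geometric data, with the following property. Let $f$ be a symbol that admits the loss $\kappa$ and whose support meets $U'$. Then for every $\delta>C\,D(f,U')$ there is $c>0$ such that for $p\gg0$,
\begin{equation}\label{eq:main}
\P\big(\|\bZ\|_{U,-2}>\delta\big)\le\exp\big(-c\,p^{\,n+1-\kappa}\big).
\end{equation}
In particular, $\limsup_{p\to\infty}\|\bZ\|_{U,-2}\le C\,D(f,U')$ almost surely.
\end{Theorem}

To compare this with \eqref{eq:DLM}, choose $U\Subset U''\Subset U'$. If $r(f,U')$ is small, then $\supp f$ meets $U''$ and $D(f,U'')\le\Vol(U'')\,r(f,U')^2$. So \eqref{eq:DLM} holds for all complex integrable symbols, with the exponent $2$ in place of $1/(2n+2)$.

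If $\overline U$ lies in the interior of $\supp f$, then \eqref{eq:main} holds for every $\delta>0$. Hence the zeros equidistribute almost surely on the interior of the support of any symbol. Moreover, the probability that they avoid such a set $U\neq\varnothing$ is at most $\exp(-cp^{n+1-\kappa})$. This extends \cite[Theorem 1.12]{DLM} and the hole estimate in \cite[Theorem 1.14]{DLM}.

\subsection{The exponential rate for integrable symbols}

For integrable symbols the constant in the exponent can be made explicit. The values of $f$ do not enter it.

\begin{Theorem}\label{thm:rate}
Let $f$ be an integrable symbol and $A=\{x\in\supp f:f(x)\ne0\}$.
\begin{itemize}
\item[(i)] For every $\delta>0$,
\[
\limsup_{p\to\infty}\frac1{p^{n+1}}\log\P\Big(\int_A|\bu|\dV^L>\delta\Big)\le-\delta .
\]
\item[(ii)] Suppose that $f\ne0$ almost everywhere on an open set $U$. Let $\varphi$ be a real test form on $U$ with $dd^c\varphi=\psi\dV^L$, $\psi\not\equiv0$. Let $I^-(\delta)$ and $I^+(\delta)$ be the lower and upper limits of $-p^{-n-1}\log\P(|\langle\bZ,\varphi\rangle|>\delta)$ as $p\to\infty$. Then
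\[
I^-(\delta)\ge\frac{\delta}{\|\psi\|_\infty}\quad\text{for all }\delta>0,\qquad\text{and}\qquad
\lim_{\delta\to0}\frac{I^\pm(\delta)}{\delta}=\frac1{\|\psi\|_\infty}.
\]
\end{itemize}
\end{Theorem}

In particular the speed $p^{n+1}$ is exact for every symbol as in (ii). For Gaussian polynomials in one variable, a full large deviation principle is due to Zeitouni--Zelditch \cite{ZZ}.

\subsection{Optimality of the threshold and of the speed}

The converse statements are proved under one more assumption.

\begin{Condition}\label{cond:G}
There are $c_0,C>0$ such that for $p\gg0$ and $x,y\in X$,
\[
|P_p(x,y)|\le Cp^n\exp\big(-c_0\,p\min\{1,\dist(x,y)^2\}\big).
\]
\end{Condition}

The explicit kernels of the Bargmann--Fock space and of $(\C\P^n,\mathscr O(1))$ satisfy this condition. It also holds whenever $X$ is compact, $h_L$ is real analytic, $\Theta=\omega$ and $E$ is trivial; see \cite[Corollary 1.4]{HX} and \cite{RSV}.

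\begin{Theorem}\label{thm:threshold}
Assume Condition \ref{cond:G}. Let $U\Subset U'\Subset X$ be open, with $U$ connected. There is $c>0$ such that for every symbol $f$ whose support meets $U$, almost surely
\[
\liminf_{p\to\infty}\|\bZ\|_{U',-2}\ge c\,D(f,U).
\]
\end{Theorem}

If $X$ is compact, it follows that almost surely all limit points of $\|\bZ\|_{X,-2}$ lie between $cD(f,X)$ and $CD(f,X)$, with constants independent of $f$. Suppose that $\supp f$ is the union of the closed balls of radius $r/4$ around a maximal $r$-separated set. Then $r(f,X)\asymp r$ and $D(f,X)\asymp r^2$, so the exponent $2$ is optimal.

The speed is governed by the following quantity. We write $\sigma_1(R)\ge\sigma_2(R)\ge\cdots$ for the singular values of an operator $R$.

\begin{Definition}
For an open set $B\Subset X$ and $\eps>0$, the \emph{local rank} of $T_{f,p}$ is
\[
\cN_p(f,B,\eps)=\#\{i:\sigma_i(\one_BT_{f,p})\ge e^{-\eps p}\},
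\]
where $\one_BT_{f,p}$ acts from $H_p$ to $\cL^2(X,L^p\otimes E)$.
\end{Definition}

\begin{Theorem}\label{thm:criterion}
Assume Condition \ref{cond:G}. Let $f$ be a symbol, let $\Omega\subset\supp f$ be open, and let $1\le N_p\le p^n$. The following are equivalent.
\begin{itemize}
\item[(i)] For all open $U\Subset\Omega$ and $\delta>0$ there is $c>0$ with $\P(\|\bZ\|_{U,-2}>\delta)\le e^{-cpN_p}$ for $p\gg0$.
\item[(ii)] For all nonempty open $B\Subset\Omega$ and $\eps>0$, $\ \liminf_{p\to\infty}\cN_p(f,B,\eps)/N_p>0$.
\end{itemize}
\end{Theorem}

Finally, none of the losses in Definition \ref{def:loss} can be reduced.

\begin{Theorem}\label{thm:speed}
Assume Condition \ref{cond:G}. Fix a nonempty open set $\Omega\Subset X$ and one of the classes {\rm(b)}, {\rm(c)} of Definition \ref{def:loss}, with its loss $\kappa$. Put $\gamma=n+2q'+1$ in case {\rm(b)} and $\gamma=1$ in case {\rm(c)}. Then the class contains a real symbol $f$ with $\supp f=\overline\Omega$ and with the following property. For every nonempty open $U\subset\Omega$ there is $\delta>0$ such that
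\[
\P\big(\|\bZ\|_{U,-2}>\delta\big)\ge\exp\big(-p^{\,n+1-\kappa}(\log p)^{\gamma}\big)\quad\text{for infinitely many }p .
\]
\end{Theorem}

Thus the speed $p^{n+1}$ holds in $\cL^1$ and fails in every space $W^{-\alpha,q}$ with $\alpha>0$. For positive symbols in $W^{-\alpha,2}$ it holds exactly up to $\alpha=1$.

\begin{Remark}
We do not determine the best power of $\log p$ in Theorem \ref{thm:speed}, nor the value of $I^\pm(\delta)$ for a fixed $\delta$.
\end{Remark}

The proof of \eqref{eq:DLM} in \cite{DLM} uses the near-diagonal expansion of the kernel of $T_{f,p}^2$, which is where the regularity of $f$ is needed. Such expansions are known for $\cC^k$ symbols \cite{BMMP} and for indicator functions of smooth domains \cite{Ap}. For bounded symbols on compact manifolds, Finski described the distribution of the eigenvalues \cite{Fi1} and, when $f\ge0$, of the exponentially small ones \cite{Fi2}. We keep the scheme of \cite{ST,SZZ,DLM}, which reduces the problem to the probability that $\bS$ is small on a ball. We estimate that probability through the local rank, and so use kernel expansions only for smooth test functions.

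\subsection{Organization of the paper}

In Section \ref{sec:rank} we bound the local rank from below.

In Section \ref{sec:conc} we deduce Theorem \ref{thm:main}.

In Section \ref{sec:rate} we prove Theorem \ref{thm:rate}.

In Section \ref{sec:opt} we prove Theorems \ref{thm:threshold}, \ref{thm:criterion} and \ref{thm:speed}.

\section{Toeplitz operators with distributional symbols and their local ranks}\label{sec:rank}

From now on $p$ is large. The letters $c,C,M$ denote positive constants that do not depend on $p$ and may change from line to line. We write $\|s\|_B$ for the $\cL^2$-norm of a section on $B$, and $\|R\|_1$, $\|R\|_2$ for the trace and Hilbert--Schmidt norms. Lebesgue measure in a chart is $d\lambda$.

\subsection{Bergman kernels and pointwise estimates}

We use three results of Ma--Marinescu \cite[Theorems 4.2.1, 6.1.1 and Sections 7.2, 7.5]{MM}. In the present setting they are recalled in \cite[Section 2.1 and Theorem 2.3]{DLM}:
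\begin{gather}
|P_p(x,y)|\le Cp^n\big(1+\sqrt p\dist(x,y)\big)^{-2n-1}\quad\text{on compact sets},\label{eq:off}\\
p^{-n}P_p(x,x)\to b_0,\quad p^{-n}T_{\chi,p}(x,x)\to b_0\chi\quad\text{in }\cC^\infty_{\rm loc},\text{ for }\chi\in\cC_c^\infty(X),\label{eq:diag}\\
\|s-P_ps\|\le\|\overline\partial s\|\quad\text{for }s\in\cC^\infty_c(X,L^p\otimes E).\label{eq:gap}
\end{gather}
The last one follows from the spectral gap of the Kodaira Laplacian. Let $\bk_x\in H_p$ be a unit coherent state at $x$. Then
\[
|s(x)|=P_p(x,x)^{1/2}|\langle s,\bk_x\rangle|,\qquad |\bk_x(y)|=P_p(x,x)^{-1/2}|P_p(y,x)|,
\]
and the kernel of an operator $T$ on $H_p$ satisfies $T(x,x)=P_p(x,x)\langle T\bk_x,\bk_x\rangle$.

\begin{Lemma}\label{lem:point}
Let $K$ be compact, $j\ge0$, $x\in K$ and $B_{x,p}=B(x,p^{-1/2})$. For holomorphic sections $s,t$ of $L^p\otimes E$ on $B_{x,p}$,
\[
|\nabla^jh_p(s,t)|(x)\le Cp^{n+j/2}\|s\|_{B_{x,p}}\|t\|_{B_{x,p}} .
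\]
\end{Lemma}

\begin{proof}
In a chart, multiply holomorphic frames of $L$ and $E$ by exponentials of affine functions, so that their weights vanish to second order at $x$. We obtain a frame $e_{x,p}$ of $L^p\otimes E$ with
\begin{equation}\label{eq:frame}
|e_{x,p}|^2=e^{-\Phi_{x,p}},\qquad|\Phi_{x,p}(z)|\le Cp|z-x|^2 .
\end{equation}
On $B_{x,p}$ the function $e^{-\Phi_{x,p}}$ is bounded below, and its derivatives of order $j$ are $O(p^{j/2})$. Apply the Cauchy estimates to $s/e_{x,p}$ and $t/e_{x,p}$.
\end{proof}

A symbol has finite order. So if $K$ is a compact neighbourhood of $\supp f$, then
\begin{equation}\label{eq:local}
|\langle T_{f,p}s,t\rangle|\le p^M\sup_{x\in K}\|s\|_{B_{x,p}}\|t\|_{B_{x,p}} .
\end{equation}
In particular $T_{f,p}$ is bounded.

\subsection{Sums of singular values}

For Schatten class properties of such operators on the flat space, see \cite{BCG}. We need bounds with explicit dependence on $p$ and on the number of singular values.

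\begin{Lemma}\label{lem:KyFan}
For every symbol, $\|T_{f,p}\|_1\le p^M$. Moreover, for $N\ge1$ and $\Lambda\ge0$,
\begin{align}
\sum_{i\le N}\sigma_i(T_{f,p})&\le C\Lambda N+Cp^n\int_{\{|f|>\Lambda\}}|f|\dV&&\text{if }f\in\cL^1,\label{eq:KF1}\\
\sum_{i\le N}\sigma_i(T_{f,p})&\le C\|f\|_{W^{-\alpha,q}}\;p^n\Big(\frac{N}{p^{\,n-\alpha q'/2}}\Big)^{1/q'}&&\text{if }f\in W^{-\alpha,q}.\label{eq:KF2}
\end{align}
Here $C$ is uniform for symbols supported in a fixed compact set.
\end{Lemma}

\begin{proof}
By Ky Fan's principle, the left-hand side is the supremum of $|\langle f,a\rangle|$, where $a=\sum_ih_p(s_i,t_i)$ and $(s_i)$, $(t_i)$ are orthonormal families with at most $N$ elements. On a compact set $K$ we have
\[
\sum_i\|s_i\|^2_{B_{x,p}}\le\int_{B_{x,p}}P_p(y,y)\dV(y)\le C,\qquad\int_K\|s_i\|_{B_{x,p}}^2\dV(x)\le Cp^{-n},
\]
and likewise for $t_i$. Lemma \ref{lem:point} gives
\[
\sup_K|\nabla^ja|\le Cp^{n+j/2},\qquad\int_K|\nabla^ja|\dV\le CNp^{j/2}.
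\]
The first bound does not depend on $N$, so $\|T_{f,p}\|_1\le p^M$. The two bounds with $j=0$ give \eqref{eq:KF1}. If $\chi$ is a cut-off function equal to $1$ near $\supp f$, H\"older's inequality yields
\[
\|\chi a\|_{W^{j,q'}}\le Cp^{j/2}p^{n/q}N^{1/q'}
\]
for all integers $j\ge0$. By the interpolation inequality for Sobolev norms this also holds for $j=\alpha$, and \eqref{eq:KF2} follows.
\end{proof}

\begin{Lemma}\label{lem:trace}
Let $B$ be an open set that meets $\supp f$. There is $\chi\in\cC_c^\infty(B)$ with $|\chi|\le1$ and
\[
\Big|\int\chi(x)T_{f,p}(x,x)\dV(x)\Big|=|\Tr(T_{\chi,p}T_{f,p})|\ge cp^n .
\]
\end{Lemma}

\begin{proof}
Let $T=\sum\sigma_i\langle\cdot,t_i\rangle s_i$ be of trace class. The series $T(x,x)=\sum\sigma_ih_p(s_i,t_i)$ converges in $\cC^\infty_{\rm loc}$ by Lemma \ref{lem:point}. Hence $\Tr(T_{g,p}T)=\langle g,T(x,x)\rangle$ for every symbol $g$. With $g=\chi$ and $T=T_{f,p}$ we get the equality. With $g=f$ and $T=T_{\chi,p}$, \eqref{eq:diag} shows that $p^{-n}\Tr(T_{f,p}T_{\chi,p})\to\langle f,b_0\chi\rangle$. Choose $\chi$ so that this limit is not zero.
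\end{proof}

\subsection{Lower bounds for the local rank}

Positive symbols will be handled with the following inequality of Remez type.

\begin{Lemma}\label{lem:Remez}
Let $\nu\ne0$ be a positive measure in $W^{-1,2}(\C^m)$ supported in $\{|z|\le1/2\}$. There are $c,C_1>0$ such that every polynomial $Q$ of degree at most $d$ with $\sup_{|z|\le2}|Q|=1$ satisfies $\int|Q|^2d\nu\ge ce^{-C_1d}$.
\end{Lemma}

\begin{proof}
We may assume $d\geq1$. The subharmonic function $v=d^{-1}\log|Q|$ is nonpositive on $\{|z|\le2\}$, and $\sup_{|z|\le1}v\ge-\log2$ by Bernstein's inequality. Hence $\int_{|z|<1}|v|\,d\lambda\le C$, uniformly in $Q$ and $d$. Let $\chi\in\cC_c^\infty(\{|z|<1\},[0,1])$ equal $1$ on $\{|z|\le1/2\}$. The function $v_t=\max(v,-t)$ is locally Lipschitz and subharmonic, and $|v_t|\le\min(t,|v|)$ on the unit ball. Therefore
\[
2\int\chi^2|\nabla v_t|^2=\int v_t^2\,\Delta(\chi^2)+2\int\chi^2|v_t|\,\Delta v_t\le Ct+2t\int v_t\,\Delta(\chi^2)\le Ct .
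\]
So $\|\chi v_t\|_{W^{1,2}}\le C\sqrt t$, and $t\,\nu(\{v\le-t\})\le\int|v_t|\,d\nu\le C\sqrt t$. For a fixed large $t$, at least half of the mass of $\nu$ lies in $\{|Q|>e^{-td}\}$.
\end{proof}

\begin{Proposition}\label{prop:rank}
Suppose that $f$ admits the loss $\kappa$. Let $B\Subset X$ be an open set that meets $\supp f$, and let $\eps>0$. Then $\cN_p(f,B,\eps)\ge c\,p^{n-\kappa}$ for $p\gg0$.
\end{Proposition}

\begin{proof}
Put $N=\cN_p(f,B,\eps)$. Split the singular value decomposition of $\one_BT_{f,p}$ as $R_1+R_2$, where $R_1$ consists of the first $N$ terms. Then
\[
\|R_1\|_1\le\sum_{i\le N}\sigma_i(T_{f,p}),\qquad\|R_2\|_2^2\le e^{-\eps p}\|T_{f,p}\|_1 .
\]
With $\chi$ as in Lemma \ref{lem:trace}, we have $T_{\chi,p}T_{f,p}=P_p\chi(R_1+R_2)$ and $\|P_p\chi\|_2^2\le Cp^n$. The contribution of $R_2$ to the trace is thus exponentially small, and
\[
\sum_{i\le N}\sigma_i(T_{f,p})\ge cp^n .
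\]
In particular $N\ge1$, which settles the case $\kappa=n$. Case (a) follows from \eqref{eq:KF1} with $\Lambda$ fixed and large. Case (b) follows from \eqref{eq:KF2}.

It remains to treat case (c) with $m=n-\kappa\ge1$. Then $f\in W^{-\kappa-1,2}$. Choose a coordinate ball $\{|z|<3\}\Subset B$ centred at a point of $\supp f$, and holomorphic frames $e_L$, $e_E$ on it, such that
\[
|e_L|^2=e^{-\phi},\qquad c_1|z|^2\le\phi\le C|z|^2 .
\]
Decreasing $\eps$ does not increase the local rank, so we may assume $\eps<c_1/4$. Let $\mu=\chi_0f$, where $0\le\chi_0\le1$ is a cut-off function equal to $1$ near $0$ and supported in $\{|z|<1/2,\ \phi<\eps/4\}$.

We use the Fourier proof of the Marstrand--Mattila projection theorem (see \cite{Mat}). In polar coordinates,
\[
\int_{\mathrm U(n)}\int_{\C^m}\frac{|\widehat\mu(g\xi)|^2}{1+|\xi|^2}\,d\lambda(\xi)\,dg
=C\int_{\C^n}\frac{|\widehat\mu(\xi)|^2}{(1+|\xi|^2)|\xi|^{2\kappa}}\,d\lambda(\xi)<\infty .
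\]
After a unitary change of coordinates, the image $\nu$ of $\mu$ under the projection $\pi:\C^n\to\C^m$ therefore lies in $W^{-1,2}$. Take $C_1$ from Lemma \ref{lem:Remez} and put $d=\lfloor\eps p/(4C_1)\rfloor$.

Fix $\chi_1\in\cC^\infty_c(\{|z|<2\})$ equal to $1$ on $\{|z|\le1\}$. For a polynomial $Q$ on $\C^m$ of degree at most $d$, set
\[
\tilde s_Q=\chi_1\,(Q\circ\pi)\,e_L^p\otimes e_E,\qquad s_Q=P_p\tilde s_Q .
\]
Suppose that $\sup_{|z|\le2}|Q|=1$. Then $\|s_Q\|\le C$, and $\|s_Q-\tilde s_Q\|\le Ce^{-c_1p/2}$ by \eqref{eq:gap}. The same bound holds for $\|s_Q\|_{X\setminus B}$. Since $s_Q-\tilde s_Q$ is holomorphic on $\{|z|<1\}$, it is $O(p^{n/2}e^{-c_1p/2})$ on $\supp\mu$. As $f\ge\mu$, we obtain
\[
|\langle\one_BT_{f,p}s_Q,s_Q\rangle|\ge\int|\tilde s_Q|^2d\mu-p^Me^{-c_1p/2}\ge ce^{-\eps p/2}.
\]
Hence $Q\mapsto s_Q$ is injective, and $\|\one_BT_{f,p}s\|\ge e^{-\eps p}\|s\|$ on its image. By the min-max principle, $N\ge\binom{d+m}{m}\ge cp^m$.
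\end{proof}

\section{Concentration of random zeros}\label{sec:conc}

\subsection{Gaussian estimates and limit potentials}

\begin{Lemma}\label{lem:Gauss}
For every symbol there is $M$ such that, for $p\gg0$, all open $B\Subset X$ and all $\eps>0$,
\[
\P(\|\bS\|>p^M)\le2e^{-p^{n+2}},\qquad
\P(\|\bS\|_B\le e^{-2\eps p})\le e^{-2\eps p\,\cN_p(f,B,\eps)} .
\]
\end{Lemma}

\begin{proof}
The variable $\|\bS\|^2$ has the law of $\sum\sigma_i(T_{f,p})^2|\eta_i|^2$. By convexity,
\[
\E\exp\big(\|\bS\|^2/(2\|T_{f,p}\|_2^2)\big)\le\E e^{|\eta_1|^2/2}=2 .
\]
Markov's inequality and Lemma \ref{lem:KyFan} give the first bound. Similarly $\|\bS\|_B^2$ has the law of $\sum\sigma_i(\one_BT_{f,p})^2|\eta_i|^2$. The second event forces $|\eta_i|\le e^{-\eps p}$ for all $i\le\cN_p(f,B,\eps)$. These conditions are independent, and each has probability at most $e^{-2\eps p}$.
\end{proof}

As in \cite{SZ}, we use the compactness of plurisubharmonic functions and Hartogs' lemma \cite[Theorems 3.2.12, 3.2.13, 4.1.8]{Ho}. Let $\Omega\subset X$ be open and connected. Let $s_p\in H_p\setminus\{0\}$ satisfy $\|s_p\|_\Omega\le p^M$, for $p$ in an infinite set, and put $u_p=p^{-1}\log|s_p|^2$. By Lemma \ref{lem:point}, $u_p\le o(1)$ on compact subsets of $\Omega$. Hence a subsequence of $u_p$ either tends locally uniformly to $u\equiv-\infty$, or converges in $\cL^1_{\rm loc}(\Omega)$ to an $\omega$-plurisubharmonic ($\omega$-psh) function $u\le0$. In both cases, along this subsequence,
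\begin{equation}\label{eq:Hartogs}
\limsup\,\sup_K(u_p-w)\le\sup_K(u-w)\quad\text{for $K\subset\Omega$ compact and $w\in\cC^0(K)$}.
\end{equation}
We call $u$ a \emph{limit potential} of $(s_p)$. Unless stated otherwise, $\Omega=X$.

\subsection{Potentials vanishing on a closed set}\label{ss:potentials}

Fix $U\Subset U'\Subset X$. Choose $\rho_0\in(0,1)$ so small that $B(x,30\rho_0)\subset U'$ for $x\in U$, and that each point within distance $\rho_0$ of $U$ is the centre of a holomorphic chart $\{|z|\le10\rho_0\}$ in which Euclidean and Riemannian distances differ by a factor at most $2$. We take these charts to be affine images of finitely many fixed charts, so that all constants are uniform.

Let $u\le0$ be $\omega$-psh and vanish at the centre of such a chart. Since $u+C|z|^2$ is subharmonic, the sub-mean value inequality gives
\begin{equation}\label{eq:submean}
\int_{|z|<t}|u|\,d\lambda\le Ct^{2n+2},\qquad0<t\le10\rho_0 .
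\end{equation}
For a closed set $K$ we write $d_K=\dist(\cdot,K)$.

\begin{Lemma}\label{lem:Whitney}
Let $K$ be a closed set that meets $U'$. Let $u\le0$ be $\omega$-psh on $X$ and vanish on $K$. Then $\int_U|u|\dV\le C\int_{U'}d_K^2\dV$, where $C$ does not depend on $K$ or $u$.
\end{Lemma}

\begin{proof}
Suppose first that $d_K\le\rho_0$ on $U$. By Vitali's covering lemma there are points $x_i\in U\setminus K$ such that, with $d_i=d_K(x_i)$, the balls $B(x_i,d_i/5)$ are disjoint and the balls $B(x_i,d_i)$ cover $U\setminus K$. Apply \eqref{eq:submean} with $t=4d_i$ at a point of $K$ nearest to $x_i$. This gives
\[
\int_{B(x_i,d_i)}|u|\dV\le Cd_i^{2n+2}\le C\int_{B(x_i,d_i/5)}d_K^2\dV ,
\]
and we sum over $i$.

If $d_K>\rho_0$ at some point of $U$, then $\int_{U'}d_K^2\dV$ is bounded below by a positive constant. On the other hand, the $\omega$-psh functions $u\le0$ with $\sup_{\overline{U'}}u=0$ form a bounded subset of $\cL^1(U)$, by compactness.
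\end{proof}

\subsection{Reduction to the local rank; proof of Theorem \ref{thm:main}}

\begin{Proposition}\label{prop:upper}
Let $U\Subset U'\Subset X$. There is $C$ with the following property. Let $f$ be a symbol, $K$ a compact set that meets $U'$, and $\delta>C\int_{U'}d_K^2\dV$. Then there are $\eps>0$ and balls $B_1,\dots,B_J$ centred in $K$ such that for $p\gg0$,
\[
\P\big(\|\bZ\|_{U,-2}>\delta\big)\le2e^{-p^{n+2}}+\sum_{j=1}^Je^{-2\eps p\,\cN_p(f,B_j,\eps)} .
\]
\end{Proposition}

\begin{proof}
We have $\|dd^cu\|_{U,-2}\le C'\int_U|u|\dV$. Let $C$ be the product of $C'$ and the constant of Lemma \ref{lem:Whitney}. Take $M$ from Lemma \ref{lem:Gauss}. Enumerate as $B_1,B_2,\dots$ the balls with rational radii centred in a countable dense subset of $K$.

We claim that there is $J$ such that, for $p\ge J$, every $s\in H_p$ with
\[
\|s\|\le p^M,\qquad\|s\|_{B_j}>e^{-2p/J}\quad(1\le j\le J)
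\]
satisfies $\|p^{-1}[\Div(s)]-\omega\|_{U,-2}\le\delta$. Otherwise choose a counterexample for each $J$, and let $u$ be a limit potential of these sections. By \eqref{eq:Hartogs}, $\sup_{\overline B_j}u\ge0$ for every $j$. Since $u$ is upper semicontinuous and nonpositive, it vanishes on $K$. Now \eqref{eq:PL} and Lemma \ref{lem:Whitney} give
\[
\delta\le C'\int_U|u|\dV\le C\int_{U'}d_K^2\dV,
\]
a contradiction. The claim and Lemma \ref{lem:Gauss} prove the proposition with $\eps=1/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:upper} with $K=\supp f$, and then Proposition \ref{prop:rank} to each ball $B_j$. Since $n+1-\kappa\ge1$, the last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Large deviations for integrable symbols}\label{sec:rate}

In this section $f$ is integrable. We estimate small ball probabilities by determinants; compare \cite{Ni}. For a bounded function $G\ge0$ with compact support, diagonalizing the quadratic form gives
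\begin{equation}\label{eq:Laplace}
\E\exp\Big(-\int G|\bS|^2\dV\Big)=\det\big(1+T_{G,p}^{1/2}\,T_{f,p}T_{f,p}^*\,T_{G,p}^{1/2}\big)^{-1}.
\end{equation}
Recall that $R\mapsto\det(1+R)$ is increasing on positive trace class operators.

\subsection{The upper bound; proof of Theorem \ref{thm:rate}(i)}

Let $\Pi_p$ be the spectral projection of $T_{f,p}T_{f,p}^*$ for the interval $[1/p,\infty)$.

\begin{Lemma}\label{lem:Pi}
The rank of $\Pi_p$ is $O(p^{n+1/2})$, and $p^{-n}\Pi_p(x,x)\to b_0(x)$ for almost every $x\in A$.
\end{Lemma}

\begin{proof}
The rank is at most $\sqrt p\,\|T_{f,p}\|_1$, and $\|T_{f,p}\|_1\le Cp^n$ by \eqref{eq:KF1} with $\Lambda=0$. Let $x\in A$ be a Lebesgue point of $f$. Take $\chi\in\cC^\infty_c(X,[0,1])$ equal to $1$ near $x$, and put $g=f-f(x)\chi$. By Lemma \ref{lem:point} and \eqref{eq:off},
\[
\|T_{g,p}\bk_x\|\le Cp^{n/2}\int|g||\bk_x|\dV\le C\int\frac{p^n|g(y)|\dV(y)}{(1+\sqrt p\dist(x,y))^{2n+1}} .
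\]
This tends to $0$, because $x$ is a Lebesgue point of $g$ and $g(x)=0$. By \eqref{eq:diag},
\[
\|\bk_x-T_{\chi,p}\bk_x\|^2\le\int(1-\chi)|\bk_x|^2\dV=1-\frac{T_{\chi,p}(x,x)}{P_p(x,x)}\longrightarrow0 .
\]
So $\|T_{f,p}\bk_x-f(x)\bk_x\|\to0$. Since $\|(1-\Pi_p)T_{f,p}\|\le p^{-1/2}$ and $f(x)\ne0$, we get $\|(1-\Pi_p)\bk_x\|\to0$. Finally, $\Pi_p(x,x)=P_p(x,x)\|\Pi_p\bk_x\|^2$.
\end{proof}

\begin{Lemma}\label{lem:smallball}
For every real continuous function $w$ on $\supp f$,
\[
\limsup_{p\to\infty}p^{-n-1}\log\P(\bu\le w\text{ on }A)\le\int_Aw\dV^L .
\]
\end{Lemma}

\begin{proof}
Put $G=\one_Ae^{-pw}$. On the event in question, $\int G|\bS|^2\dV\le\Vol(A)$. We have $T_{f,p}T_{f,p}^*\ge p^{-1}\Pi_p$. By Markov's inequality and \eqref{eq:Laplace}, the probability is at most
\[
e^{\Vol(A)}\det(1+p^{-1}\Pi_pT_{G,p}\Pi_p)^{-1}.
\]
Let $s_1,\dots,s_N$ be an orthonormal basis of the range of $\Pi_p$ that diagonalizes $\Pi_pT_{G,p}\Pi_p$. Jensen's inequality and $\log(1+G)\ge-pw\one_A$ give
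\begin{align*}
\log\det(1+p^{-1}\Pi_pT_{G,p}\Pi_p)&\ge-N\log p+\sum_{i=1}^N\log\int(1+G)|s_i|^2\dV\\
&\ge-N\log p-p\int_Aw(x)\Pi_p(x,x)\dV(x).
\end{align*}
Since $\Pi_p(x,x)\le Cp^n$ on $A$, we conclude by Lemma \ref{lem:Pi} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
Fix $0<\delta'<\delta$. Let $w_1,w_2,\dots$ be dense in the set of real continuous functions $w$ on $\supp f$ with $\int_Aw\dV^L<-\delta'$. A limit potential $u$ is a decreasing limit of continuous functions on $\supp f$. So if $\int_A|u|\dV^L\ge\delta$, then $\sup_{\supp f}(u-w_j)<0$ for some $j$.

It follows that there is $J$ with the following property. If $p\ge J$, $\|s_p\|\le p^M$ and $\int_A|u_p|\dV^L>\delta$, then $u_p\le w_j$ on $\supp f$ for some $j\le J$. Indeed, a limit potential of a sequence of counterexamples would contradict \eqref{eq:Hartogs}. By Lemmas \ref{lem:Gauss} and \ref{lem:smallball}, the upper limit in (i) is at most $-\delta'$. Let $\delta'\to\delta$.
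\end{proof}

\subsection{The lower bound; proof of Theorem \ref{thm:rate}(ii)}

By \eqref{eq:PL},
\begin{equation}\label{eq:lin}
\langle\bZ,\varphi\rangle=\int_U\bu\psi\dV^L+O(1/p).
\end{equation}
Together with (i), this gives $I^-(\delta)\ge\delta/\|\psi\|_\infty$.

For the converse, fix $0<b<\|\psi\|_\infty$. Choose $w\in\cC_c^\infty(U)$ with
\[
w\le0,\qquad\int w\dV^L=-1,\qquad\Big|\int w\psi\dV^L\Big|>b .
\]
If $\tau>0$ is small, the metrics $h_Le^{-tw}$, $0\le t\le\tau$, satisfy Condition \ref{cond:main}. Their Chern forms are $\omega+t\,dd^cw$. Let $P_{p,t}(x,x)$ be their Bergman functions, and put $G_t=e^{-tpw}-1\ge0$. The operator $(1+T_{G_t,p})^{-1/2}$ maps an orthonormal basis of $H_p$ to an orthonormal basis for the new metric. This gives the usual variation formula (see \cite{BB})
\[
\frac d{dt}\log\det(1+T_{G_t,p})=p\int|w(x)|P_{p,t}(x,x)\dV(x).
\]
On $\supp w$ we have $P_{p,t}(x,x)\le Cp^n$ uniformly in $t$, by Lemma \ref{lem:point}. Apply \eqref{eq:diag} to each metric and integrate in $t$. For $p\gg0$ we get
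\[
\log\det(1+T_{G_\tau,p})\le(\tau+C_1\tau^2)p^{n+1},
\]
with $C_1>0$ independent of $\tau$.

Put $Y=p^{-2n-1}\int G_\tau|\bS|^2\dV$. Since $\|T_{f,p}\|^2\le p^{2n+1}$, formula \eqref{eq:Laplace} gives $\E e^{-Y}\ge\det(1+T_{G_\tau,p})^{-1}$. Also $\P(Y\le p^{n+2})\ge\E e^{-Y}-e^{-p^{n+2}}$. By Lemma \ref{lem:Gauss} and part (i), the event
\[
Y\le p^{n+2},\qquad\|\bS\|\le p^M,\qquad\int_U|\bu|\dV^L\le\tau+2C_1\tau^2
\]
has probability at least $\frac12\exp(-(\tau+C_1\tau^2)p^{n+1})$ for $p\gg0$.

On this event, the norm of $\bS$ for the metric $h_Le^{-\tau w}$ is polynomially bounded in $p$. So $\bu\le\tau w+o(1)$ on $U$, by Lemma \ref{lem:point}, and
\[
\int_U|\bu-\tau w|\dV^L\le\int_U(\tau w-\bu)\dV^L+o(1)\le2C_1\tau^2+o(1).
\]
If $\tau$ is small enough, \eqref{eq:lin} gives $|\langle\bZ,\varphi\rangle|>b\tau$ on the event. Thus $I^+(b\tau)\le\tau+C_1\tau^2$. Let $\tau\to0$ and then $b\to\|\psi\|_\infty$. \qed

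\section{Optimality of the concentration estimate}\label{sec:opt}

\subsection{The threshold; proof of Theorem \ref{thm:threshold}}

Put $K=\supp f$. For $x\in X$ we have $\E|\bS(x)|^2=P_p(x,x)\|T_{f,p}^*\bk_x\|^2$. Apply \eqref{eq:local} with arbitrarily small neighbourhoods of $K$, and use Condition \ref{cond:G}. This gives
\[
\limsup_{p\to\infty}\frac1p\log\E|\bS(x)|^2\le-2c_0\min\{1,d_K(x)^2\}.
\]
By Markov's inequality and the Borel--Cantelli lemma, $\limsup\bu(x)$ almost surely obeys the same bound. By Fubini's theorem, almost surely this holds for almost every $x$.

Next, let $B$ be a ball that meets $K$, and let $\eps>0$. By Lemma \ref{lem:Gauss} and Proposition \ref{prop:rank}, almost surely $e^{-2\eps p}<\|\bS\|_B\le\|\bS\|\le p^M$ for $p\gg0$. We use this for countably many $B$ and $\eps$, as in the proof of Proposition \ref{prop:upper}. It follows that almost surely every limit potential $u$ of $(\bS)$ satisfies
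\begin{equation}\label{eq:twosided}
u=0\ \text{ on }K,\qquad u\le-2c_0\min\{1,d_K^2\}\ \text{ almost everywhere}.
\end{equation}
By \eqref{eq:PL}, it suffices to show that \eqref{eq:twosided} implies $\|dd^cu\|_{U',-2}\ge c\int_Ud_K^2\dV$.

Let $\psi\ge0$ be a smooth radial function with compact support in the unit ball of $\C^n$, with integral $1$, and positive on $\{|z|\le1/2\}$. Put $\psi_t(z)=t^{-2n}\psi(z/t)$. Take $\rho_0$ as in Section \ref{ss:potentials}. Let $x\in U$ with $0<d:=d_K(x)\le\rho_0$, and put $t=8d$. We work in the chart centred at a point of $K$ nearest to $x$. The ball $B(x,d/2)$ lies in $\{|z|\le t/2\}$, and $d_K\ge d/2$ on it. So \eqref{eq:twosided} and \eqref{eq:submean} give, for $0<\theta<1$,
\[
\int u\psi_t\,d\lambda\le-ct^2,\qquad\int u\psi_{\theta t}\,d\lambda\ge-C\theta^2t^2 .
\]
Fix $\theta$ with $C\theta^2\le c/2$. By Newton's theorem, $\psi_\theta-\psi=\Delta v$ for a smooth function $v$ with compact support in the unit ball. The form
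\[
\varphi_x=t^2v(z/t)\,(dd^c|z|^2)^{n-1}
\]
is supported in $B(x,17d)\subset U'$ and has uniformly bounded $\cC^2$-norm. Moreover $dd^c\varphi_x$ is a fixed positive multiple of $t^{2n}(\psi_{\theta t}-\psi_t)\,d\lambda$. Hence
\[
\langle dd^cu,\varphi_x\rangle\ge c\,d_K(x)^{2n+2}.
\]

Suppose that $d_K\le\rho_0$ on $U$. By Vitali's lemma there are $x_i\in U\setminus K$ such that the balls $B(x_i,17d_K(x_i))$ are disjoint and the five times larger balls cover $U\setminus K$. Then $\int_Ud_K^2\dV\le C\sum_id_K(x_i)^{2n+2}$, and we test $dd^cu$ on finite sums of the $\varphi_{x_i}$.

Otherwise, since $U$ is connected and meets $K$, there is $x\in U$ with $d_K(x)=\rho_0$. The single form $\varphi_x$ then suffices, because $d_K\le\operatorname{diam}U$ on $U$. \qed

\subsection{Deviations forced by a small local rank; proof of Theorem \ref{thm:criterion}}

\begin{Proposition}\label{prop:lower}
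Assume Condition \ref{cond:G}. Let $B\Subset X$ be an open set that meets $\supp f$, and let $\eps>0$. There is $\delta>0$ such that for $p\gg0$,
\[
\P\big(\|\bZ\|_{B,-2}>\delta\big)\ge e^{-3\eps p\,\cN_p(f,B,\eps)} .
\]
\end{Proposition}

\begin{proof}
Fix $x_0\in B\cap\supp f$. By Lemma \ref{lem:trace}, each neighbourhood of $x_0$ contains, for $p\gg0$, a point where $|T_{f,p}(x,x)|\ge1$. So we can choose such points $x_p$ with $x_p\to x_0$. The section $t_p=T_{f,p}\bk_{x_p}$ satisfies
\begin{equation}\label{eq:peak}
|t_p(x_p)|\ge cp^{-n/2},\qquad
|t_p(x)|\le\exp\Big(-\frac{c_0p}{4}\min\{1,\dist(x,x_0)^2\}+o(p)\Big)\quad\text{on }B .
\end{equation}
The second bound follows from \eqref{eq:local} and Condition \ref{cond:G}, because every point is at distance at least $\dist(x,x_p)/2$ from $x$ or from $x_p$.

Put $N=\cN_p(f,B,\eps)\ge1$. Write the singular value decomposition $\one_BT_{f,p}=\sum\sigma_i\langle\cdot,s_i\rangle g_i$. Define $\bS$ by a basis containing the $s_i$, and put $a_i=\langle\bk_{x_p},s_i\rangle$, so that $|a_i|\le1$. Then
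\[
\one_B(\bS-t_p)=\sum_i\sigma_i(\eta_i-a_i)g_i .
\]
Let $\mathcal E_p$ be the event
\[
|\eta_i-a_i|\le e^{-\eps p}\quad(i\le N),\qquad\sum_{i>N}\sigma_i^2|\eta_i-a_i|^2\le4\sum_{i>N}\sigma_i^2 .
\]
By independence and Markov's inequality, $\P(\mathcal E_p)\ge\frac12(e^{-4-2\eps p})^N\ge e^{-3\eps pN}$. Since $\sum_{i>N}\sigma_i^2\le e^{-\eps p}\|T_{f,p}\|_1$, on $\mathcal E_p$ we have
\begin{equation}\label{eq:close}
\|\bS-t_p\|_B\le p^Me^{-\eps p/2}.
\end{equation}

We claim that for some $\delta>0$ and all $p\gg0$, \eqref{eq:close} implies $\|\bZ\|_{B,-2}>\delta$. If not, there is a sequence of sections that satisfy \eqref{eq:close} and whose normalized zero currents tend to $\omega$ on $B$. Let $u$ be a limit potential of this sequence on a small ball $\Omega\Subset B$ around $x_0$. By \eqref{eq:peak}, \eqref{eq:close}, Lemma \ref{lem:point} and \eqref{eq:Hartogs}, we have $u(x_0)=0$ and $u<0$ on $\Omega\setminus\{x_0\}$. But $dd^cu=0$ by \eqref{eq:PL}. This contradicts the maximum principle.
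\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Proposition \ref{prop:lower} shows that (i) implies (ii). For the converse, choose $U\Subset U'\Subset\Omega$ and apply Proposition \ref{prop:upper} with $K=\overline{U'}$. Each ball $B_j$ contains a nonempty open set $B\Subset\Omega$, and $\cN_p(f,B_j,\eps)\ge\cN_p(f,B,\eps)\ge cN_p$.
\end{proof}

\subsection{Smooth symbols of almost finite rank}

By the theorems of Luecking \cite{Lu} and Alexandrov--Rozenblum \cite{AR}, a compactly supported symbol on a planar domain gives a Toeplitz operator of finite rank only if its support is finite. Point masses are too singular for case (b) of Theorem \ref{thm:speed}. We replace them by truncations of the unimodular function $e^{z^k-\bar z^k}$. The underlying fact is classical: the twisted de Rham cohomology $\C[z]/(\partial+kz^{k-1})\C[z]$ has dimension $k-1$ (compare \cite{MMT}). Here and below $\partial=\partial/\partial z$.

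Fix a radial Gevrey function $\chi:\C\to[0,1]$, equal to $1$ on $\{|z|\le2\}$ and to $0$ on $\{|z|\ge3\}$, with $|\partial^j\chi|\le(Cj^2)^j$ for $j\ge1$. For $k\ge2$ put
\[
g_k(z)=\chi(z)\,e^{z^k-\bar z^k}.
\]
The mean of $e^{z^k-\bar z^k}$ on the circle $|z|=r$ is the Bessel function $J_0(2r^k)$. As $k\to\infty$ it tends to $1$ for $r<1$ and to $0$ for $r>1$. Hence
\begin{equation}\label{eq:mean}
\int g_k\,d\lambda\longrightarrow\pi .
\end{equation}
Let $\Gamma_k$ be the Toeplitz operator with symbol $g_k$ on the unweighted Bergman space of the disc $\{|z|<5\}$. Clearly $\|\Gamma_k\|\le1$.

\begin{Lemma}\label{lem:bump}
There is $C$ such that $\sigma_k(\Gamma_k)\le\big(Cm^3(2/3)^k\big)^m$ for all integers $k\ge2$, $m\ge1$.
\end{Lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_k$ be the roots of $\zeta^k=-4^k$. Consider the functions $a$ in the Bergman space such that $ae^{z^k}$ has a primitive $F$ vanishing at all $\zeta_j$. They form a subspace of codimension at most $k-1$. It suffices to bound $\langle\Gamma_ka,h\rangle$ for such $a$ and arbitrary $h$, both of norm $1$. Note that $|a|,|h|\le1$ on $\{|z|\le4\}$.

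Let $|z|\le4$. Move from $z$ along the circle of radius $|z|$ to the nearest ray $\R_+\zeta_j$, and then along this ray to $\zeta_j$. The path has length at most $11$, and $\operatorname{Re}\zeta^k$ does not increase along it. Therefore the holomorphic function
\[
b(z)=F(z)e^{-z^k}=\int_{\zeta_j}^za(\zeta)e^{\zeta^k-z^k}d\zeta
\]
satisfies $|b|\le11$ on $\{|z|\le4\}$.

Since $\partial$ annihilates antiholomorphic functions, integration by parts gives
\[
\langle\Gamma_ka,h\rangle=\int\chi\,\partial(be^{z^k})\,\overline{he^{-z^k}}\,d\lambda
=-\int(b\,\partial\chi)\,e^{z^k}\,\overline{he^{-z^k}}\,d\lambda .
\]
The last integrand is supported in $\{2\le|z|\le3\}$. Put $v=(kz^{k-1})^{-1}$ and $\mathcal D\psi=\partial(v\psi)$. As $e^{z^k}=v\,\partial e^{z^k}$, another $m$ integrations by parts give
\[
|\langle\Gamma_ka,h\rangle|\le C\sup|\mathcal D^m(b\,\partial\chi)| .
\]

We can write $\mathcal D^l(b\,\partial\chi)=\sum_{j\le l}b_{l,j}\,\partial^{j+1}\chi$, where the $b_{l,j}$ are holomorphic on the annulus $\{3/2<|z|<7/2\}$ and
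\[
b_{0,0}=b,\qquad b_{l+1,j}=(vb_{l,j})'+vb_{l,j-1}.
\]
On this annulus $|v|\le(2/3)^k$. At each step, shrink the annulus by $1/(2m)$ on both sides and use the Cauchy estimate. After $m$ steps,
\[
\sum_j\sup_{2<|z|<3}|b_{m,j}|\le11\big((2m+1)(2/3)^k\big)^m .
\]
Finally, $|\partial^{j+1}\chi|\le(Cm^2)^m$ for $j\le m$.
\end{proof}

We now place these symbols on $X$ at the scale $p^{-1/2}$.

\begin{Lemma}\label{lem:beta}
Let $K$ be a compact subset of a chart on which $L$ and $E$ are trivial. There is $\theta>0$ with the following property. Put $\rho=\theta p^{-1/2}$ and $k=\lceil10\log p\rceil$. For $p\gg0$ and $x\in K$ there is a smooth complex measure $\beta_x$ with $\int\beta_x=1$, supported in $\{|z-x|\le3\sqrt n\,\rho\}$, such that
\[
|\beta_x|\le C\rho^{-2n}d\lambda,\qquad\sigma_{k^n}(T_{\beta_x,p})\le e^{-2p}.
\]
\end{Lemma}

\begin{proof}
Put $\tilde g_k(\zeta)=g_k(\zeta_1)\cdots g_k(\zeta_n)$. With the frame \eqref{eq:frame}, set
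\[
\beta_x=c_x\,\rho^{-2n}\,\tilde g_k\Big(\frac{z-x}{\rho}\Big)\,e^{\Phi_{x,p}(z)}\,d\lambda(z).
\]
On the support of this measure, $\Phi_{x,p}=O(\theta^2)$. By \eqref{eq:mean}, if $\theta$ is small and $p$ is large, the constant $c_x$ that gives $\int\beta_x=1$ exists and satisfies $|c_x|\le1$.

For $s\in H_p$ put $(Vs)(\zeta)=(s/e_{x,p})(x+\rho\zeta)$. Then $V$ maps $H_p$ to the Bergman space of the polydisc of radius $5$, and $\|V\|\le C\rho^{-n}$. The factor $e^{\Phi_{x,p}}$ cancels the weight of $h_p$, so that
\[
T_{\beta_x,p}=c_x\,V^*\,\Gamma_k^{\otimes n}\,V .
\]
The singular values of $\Gamma_k^{\otimes n}$ are products of those of $\Gamma_k$, so at most $(k-1)^n$ of them exceed $\sigma_k(\Gamma_k)$. Since $(2/3)^k\le p^{-4}$, Lemma \ref{lem:bump} with $m=p$ gives $\sigma_{k^n}(T_{\beta_x,p})\le Cp^n(C/p)^p\le e^{-2p}$.
\end{proof}

\subsection{The speed; proof of Theorem \ref{thm:speed}}

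Put $N_p=\lfloor\frac13p^{n-\kappa}(\log p)^\gamma\rfloor$. It suffices to find a real $f$ in the given class, with $\supp f=\overline\Omega$, such that for infinitely many $p$,
\begin{equation}\label{eq:lowrank}
\sigma_{N_p+1}(T_{f,p})<e^{-p}.
\end{equation}
Indeed, \eqref{eq:lowrank} gives $\cN_p(f,U,1)\le N_p$, and Proposition \ref{prop:lower} applies.

\medskip
\emph{Step 1: a category argument.}
In case (b) we may decrease $\alpha$ and assume $\kappa=\alpha q'/2\le n$. In this case let $\cF_0=\cC_c^\infty(\Omega,\R)$. In case (c) put $q=2$, and let $\cF_0$ consist of the finite sums of positive measures with smooth compactly supported densities on locally closed complex submanifolds of $\Omega$ of codimension $\kappa$. These measures lie in $W^{-\alpha,2}$ by the trace theorem, since $\alpha>\kappa$.

Let $\cF$ be the closure of $\cF_0$ in $W^{-\alpha,q}$. It is a complete metric space. Its elements are real and supported in $\overline\Omega$, and in case (c) they are positive. For each ball in $\Omega$, the elements that do not vanish on it form a dense open subset of $\cF$. By \eqref{eq:KF2}, condition \eqref{eq:lowrank} is open for each $p$. We will prove:
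\begin{itemize}
\item[$(*)$] every $f_0\in\cF_0$ is the limit of elements $f_p\in\cF_0$ with $\sigma_{N_p+1}(T_{f_p,p})<e^{-p}$ for $p\gg0$.
\end{itemize}
Then, for each $p_0$, the elements that satisfy \eqref{eq:lowrank} for some $p\ge p_0$ form a dense open set. Baire's theorem gives a residual set of symbols with the required properties.

To prove $(*)$ we use a partition of unity. It is enough to treat $f_0$ supported in a small chart, and to show that $T_{f_p,p}$ is within $Ce^{-2p}$ of an operator of rank $o(N_p)$.

\medskip
\emph{Step 2: case {\rm(c)}.}
We take $f_p=f_0$. We may assume that the chart contains the closed unit ball, and that $f_0$ is supported in $\C^{n-\kappa}\cap\{|z|\le1/2\}$. In fixed frames, a section $s\in H_p$ is a holomorphic function bounded by $e^{Cp}\|s\|$ on the unit ball. Require its restriction to $\C^{n-\kappa}$ to vanish to order $C'p$ at $0$. This imposes $O(p^{n-\kappa})$ linear conditions. If $C'$ is large, the Schwarz lemma gives $|s|_{h_p}\le e^{-3p}\|s\|$ on $\supp f_0$. Hence $\|T_{f_0,p}s\|\le e^{-2p}\|s\|$ on a subspace of codimension $O(p^{n-\kappa})=o(N_p)$.

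\medskip
\emph{Step 3: case {\rm(b)}.}
Write $f_0$ as the measure $F\,d\lambda$. Define $\ell>0$ by
\[
\ell^{-2n}=p^{n-\kappa}(\log p)^{2q'} .
\]
Then $\ell\to0$. With $\rho$ as in Lemma \ref{lem:beta}, also $\rho/\ell\to0$, because $\kappa>0$. Put
\[
\tilde f_p=\sum_{x\in\ell\mathbb Z^{2n}}\ell^{2n}F(x)\,\beta_x,\qquad f_p=\operatorname{Re}\tilde f_p .
\]
For $p\gg0$ we have $f_p\in\cF_0$. By Lemma \ref{lem:beta}, the operator $T_{f_p,p}=\frac12(T_{\tilde f_p,p}+T_{\tilde f_p,p}^*)$ is within $Ce^{-2p}$ of an operator of rank $O(\ell^{-2n}k^n)=o(N_p)$.

It remains to prove that $\tilde f_p\to f_0$ in $W^{-\alpha,q}$. This means that $\mathcal G*(\tilde f_p-f_0)\to0$ in $\cL^q(\R^{2n})$, where $\mathcal G$ is the Bessel kernel of order $\alpha$. Since $0<\alpha<2n$, the kernel $\mathcal G$ is positive, continuous off $0$, exponentially decreasing, and $O(|z|^{\alpha-2n})$ near $0$. For small $\tau>0$ write $\mathcal G=\mathcal G'+\mathcal G''$, where $\mathcal G''$ is continuous and $0\le\mathcal G'\le\mathcal G\one_{\{|z|\le\tau\}}$.

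The measures $\tilde f_p$ have bounded total variation, are supported in a fixed compact set, and converge weakly to $f_0$. So $\mathcal G''*(\tilde f_p-f_0)\to0$ in $\cL^q$, by dominated convergence.

Put $\mu_p=|\tilde f_p|+|f_0|$ and $m_t(y)=\mu_p(\{|z-y|<t\})$. Counting the lattice points near $y$ gives
\[
\sup m_t\le Ct^{2n}\Big(1+\frac{\ell}{\max(t,\rho)}\Big)^{2n},\qquad\text{while}\qquad\int m_t\,d\lambda\le Ct^{2n}.
\]
We also have $\mathcal G'\le C\int_0^{2\tau}t^{\alpha-2n-1}\one_{\{|z|<t\}}\,dt$. By the inequalities of Minkowski and H\"older,
\begin{align*}
\|\mathcal G'*\mu_p\|_{\cL^q}&\le C\int_0^{2\tau}t^{\alpha-1}\Big(1+\frac{\ell}{\max(t,\rho)}\Big)^{2n/q'}dt\\
&\le C\tau^\alpha+C\,\ell^{2n/q'}\rho^{\alpha-2n/q'}\log p\ \le\ C\tau^\alpha+\frac{C}{\log p}.
\end{align*}
Here we used $\alpha\le2n/q'$ and $\rho^{\alpha-2n/q'}=Cp^{(n-\kappa)/q'}$. Let $p\to\infty$ and then $\tau\to0$. This proves $(*)$ and the theorem. \qed

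\end{document}
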